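\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\proj}{\mathbf P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\overline M}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cs}{\varsigma}
\newcommand{\zz}{\mathfrak z}
\newcommand{\bA}{\mathsf A}
\newcommand{\bG}{\mathsf G}
\newcommand{\bH}{\mathsf H}
\newcommand{\bJ}{\mathsf J}
\newcommand{\bM}{\mathsf M}
\newcommand{\bW}{\mathsf W}
\newcommand{\al}{\alpha}
\newcommand{\vac}{v_\emptyset}
\newcommand{\bz}{\mathbf 0}
\newcommand{\bi}{\boldsymbol\infty}
\newcommand{\ul}{\underline}
\newcommand{\lang}{\left\langle}
\newcommand{\rang}{\right\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Theorem}{Theorem}
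\newtheorem*{Main}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the operator formula for the
equivariant Gromov--Witten theory of $\proj^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

\subsubsection{}

Okounkov and Pandharipande \cite{OP} wrote the full equivariant
Gromov--Witten partition function of $\proj^1$ as a vacuum expectation in the
infinite wedge space, and deduced that it satisfies the 2--Toda hierarchy. We
give a short algebraic proof of both results.

Localization reduces the problem to the $n$-point function
$\bH(z_1,\dots,z_n,u)$ of linear Hodge integrals. When the $z_i$ are positive
integers, the ELSV formula gives
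\begin{equation}\label{introH}
\bH(z_1,\dots,z_n,u)=u^{-n}\lang \A(z_1,uz_1)\cdots\A(z_n,uz_n)\rang
\end{equation}
for explicit operators $\A$. Descendent invariants, however, are coefficients of
the expansion at $z_i=0$. The difficulty of the theorem lies in passing from the
integers to this expansion, because away from the integers the right side of
\eqref{introH} is an infinite sum.

In \cite{OP}, the passage takes three steps. The sum is shown to converge in a
suitable domain. The commutator of two operators $\A$ is computed by analytic
continuation of hypergeometric functions. The commutator is then used to prove
that the coefficients of the sum are rational in $z_1,\dots,z_n$, so that a
density argument applies.

\subsubsection{}

We show that none of the three steps is needed. We prove a stronger form of
\eqref{introH}, in which the first $n$ arguments of $\bH$ are formal variables
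and are followed by any number of positive integers. The case $n=0$ is the ELSV
formula, and we induct on $n$.

Consider the $n$th operator. After coefficients are extracted, the operators to
its left produce a \emph{finite} combination of basis covectors. The operators to
its right have integer arguments and produce a \emph{finite} combination of basis
vectors. So we have a finite sum of matrix elements of the single operator
$\A(z_n,uz_n)$, and each of these is visibly rational in $z_n$ at every order in
$u$. The values at $z_n=1,2,3,\dots$ are known by induction, and they determine
the function. The complete argument is in Section \ref{induction}.

\subsubsection{}

The operators $\A$ and the strategy of combining localization with the ELSV
formula belong to \cite{OP}. So do the arguments of Sections \ref{secLoc},
\ref{secGW} and \ref{secBil}--\ref{secToda}, the conjugation formula in Lemma
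\ref{three}, and the use of a dressing operator. We prove again everything we
need, and no statement of \cite{OP} is assumed. The new parts are the induction
just described and a short determination of the dressed operators in Section
\ref{secHier}.

Johnson \cite{J} extended the method of \cite{OP}, including the convergence and
commutator arguments, to orbifold lines. The closest earlier simplification is
due to Oblomkov, Okounkov, and Pandharipande \cite{OOP}, who construct the
dressing operator from an explicit differential equation in $u$. Giacchetto,
Kramer, Lewa\'nski, and Sauvaget \cite{GKLS} use that method to compute the
commutators in the spin analogue of \eqref{introH}. They still go on to prove
rationality of the $n$-point expectation and to argue by density.

Milanov \cite{Mi} gave a different proof of the 2--Toda hierarchy, which does not
pass through the operator formula. It rests on Givental's formula for the
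ancestor potential, the equivariant mirror model, and the Witten--Kontsevich
theorem.

The operators $\A$ have also been used to prove polynomiality of Hurwitz numbers,
see \cite{DKOSS,KLS}. In particular, Kramer, Lewa\'nski, and Shadrin \cite{KLS}
study an expectation as a rational function of one argument while the others are
fixed positive integers. Our induction combines this device with coefficient
extraction on the other side of the chosen operator.

\subsection{Statement of the result}

\subsubsection{}

Let $\C^*$ act on $\proj^1$ with tangent weights $t$ at $0$ and $-t$ at $\infty$.
The equivariant classes $\bz,\bi$ of the two fixed points satisfy
\[
\bz|_0=t\,,\qquad \bi|_\infty=-t\,,\qquad \bz\cdot\bi=0\,,\qquad
1=(\bz-\bi)/t\,.
\]
The connected invariants are the equivariant integrals
\[
\lang\prod_{i=1}^n\tau_{k_i}(\gamma_i)\rang^\circ_{g,d}
=\int_{[\M_{g,n}(\proj^1,d)]^{vir}}\prod_{i=1}^n\psi_i^{k_i}\ev_i^*(\gamma_i)
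\ \in\Q[t]\,,
\]
taken to be zero if $d=0$ and $2g-2+n\le0$. The virtual dimension is $2g-2+2d+n$,
and an integrand of smaller degree gives zero. Set
\[
F=\sum_{g,d\ge0}u^{2g-2}q^d
\lang\exp\Big(\sum_{k\ge0}x_k\tau_k(\bz)+x_k^\star\tau_k(\bi)\Big)\rang^\circ_{g,d},
\qquad \tau=e^F .
\]
An insertion of $\tau_0(1)$ is produced by the vector field
\[
\partial=\frac1t\left(\frac{\partial}{\partial x_0}
-\frac{\partial}{\partial x_0^\star}\right).
\]

\subsubsection{}

The operators in the following statement are defined in Sections \ref{secHodge}
and \ref{secGW}.

\begin{Main}[Okounkov--Pandharipande]
We have the operator formula
\begin{equation}\label{main}
\tau=\lang e^{\sum x_k\bA_k}\,e^{\al_1}\left(\frac q{u^2}\right)^{H}
e^{\al_{-1}}\,e^{\sum x_k^\star\bA_k^\star}\rang
\end{equation}
and the 2--Toda equation
\begin{equation}\label{toda}
\frac{\partial^2F}{\partial x_0\,\partial x_0^\star}
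=\frac q{u^2}\exp\big((e^{u\partial}-2+e^{-u\partial})F\big)\,.
\end{equation}
After the triangular change of variables \eqref{times}, the series
$(q/u^2)^{c^2/2}e^{cu\partial}\tau$, $c\in\Z$, are $\tau$-functions of the
2--Toda hierarchy.
\end{Main}

These are Theorems 4, 5, and 7 of \cite{OP}, in the numbering of the arXiv
version.

\subsection{Plan of the paper}

Section \ref{secLoc} writes the localization formula as a sum over partitions.
Section \ref{secHodge} proves \eqref{introH}, and Section \ref{secGW} combines
the two to obtain \eqref{main}. The Toda equation and hierarchy are derived in
Section \ref{secT}. The commutation relations of the operators $\A$ are used
nowhere, but they follow in a few lines and are recorded in Section
\ref{secComm}.

We quote virtual localization, the string equation, the ELSV formula, the
character formula for Hurwitz numbers, and the standard formalism of free
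fermions. Each is stated where it is used, and each is also an input to
\cite{OP}.

\section{Localization}\label{secLoc}

\subsection{Generating functions}

\subsubsection{}\label{expand}

For $n\ge1$ and $2g-2+n>0$, consider the polynomial
\[
\bH_g^\circ(z_1,\dots,z_n)=\int_{\M_{g,n}}
\big(1-\lambda_1+\dots+(-1)^g\lambda_g\big)\prod_{i=1}^n\frac{z_i}{1-z_i\psi_i}\,,
\]
where the $\lambda_i$ are the Chern classes of the Hodge bundle. In genus $0$ it
equals $\prod z_i\,(\sum z_i)^{n-3}$, and we use this expression as the
definition for $n=1,2$. Put
\[
\bH(z_1,\dots,z_n,u)=\sum_P\prod_{B\in P}\ \sum_{g\ge0}u^{2g-2}\,\bH^\circ_g(B)\,,
\]
where $P$ runs over the set partitions of the variables. For $n=0$ this is $1$.

Thus $\bH$ is symmetric in the $z_i$, and is a Laurent series in $u$ whose
coefficients are polynomials in the $z_i^{\pm1}$ and the $(z_i+z_j)^{-1}$. For
$i<j$, we always expand $(z_i+z_j)^{-1}$ in nonnegative powers of $z_i$. The
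coefficient of a monomial in $z_1,\dots,z_p$ is then a series of the same kind in
the remaining variables. Extracting it commutes with setting any of the remaining
variables equal to positive integers.

\subsubsection{}

On the Gromov--Witten side, let $z=(z_1,\dots,z_n)$, $w=(w_1,\dots,w_m)$, and
\[
\bG^\circ_{g,d}(z,w)=\sum_{k_i,l_j\ge0}
\lang\prod\tau_{k_i}(\bz)\prod\tau_{l_j}(\bi)\rang^\circ_{g,d}\,
\prod z_i^{k_i+1}\prod w_j^{l_j+1}
\]
in the stable range. Since $\M_{0,n}(\proj^1,0)=\M_{0,n}\times\proj^1$, we have
\begin{equation}\label{G00}
\begin{aligned}
\bG^\circ_{0,0}(z,\emptyset)&=t^{n-1}\,\textstyle\prod z_i\,\big(\sum z_i\big)^{n-3},\\
\bG^\circ_{0,0}(\emptyset,w)&=(-t)^{m-1}\,\textstyle\prod w_j\,\big(\sum w_j\big)^{m-3}
\end{aligned}
\end{equation}
for three or more variables. We adopt \eqref{G00} for one and two variables as
well, and set all other unstable functions to zero. Let
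\begin{equation}\label{defG}
\bG^\circ=\sum_{g,d}u^{2g-2}q^d\,\bG^\circ_{g,d}\,,\qquad
\bG(z,w)=e^{\bG^\circ(\emptyset,\emptyset)}\sum_P\prod_{B\in P}\bG^\circ(B)\,,
\end{equation}
with $P$ running over the set partitions of all $n+m$ variables. The expansion
rule for the $w_j$ is the same as for the $z_i$.

Call a monomial \emph{positive} if every variable occurs in it with positive
exponent. The expansions of $1/z_1$ and $z_1z_2/(z_1+z_2)$ contain no positive
monomials, and distinct blocks of $P$ have disjoint variables. Hence the unstable
terms do not affect the positive monomials of $\bG$, and
\begin{equation}\label{taylor}
\Big[\prod z_i^{k_i+1}\prod w_j^{l_j+1}\Big]\,\bG(z,w)=
\prod\frac{\partial}{\partial x_{k_i}}\prod\frac{\partial}{\partial x^\star_{l_j}}
\ \tau\,\Big|_{x=x^\star=0}
\end{equation}
for all $k_i,l_j\ge0$. Square brackets denote a coefficient.

\subsection{The sum over partitions}

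\subsubsection{}

The virtual localization formula of Graber and Pandharipande \cite{GP} expresses
a stable $\bG^\circ_{g,d}$ as a sum over connected graphs $\Gamma$. Each vertex
lies over $0$ or $\infty$ and carries a genus. Each edge joins a vertex over $0$
to one over $\infty$ and carries a positive degree. The markings $z_i$ are placed
on vertices over $0$, and the $w_j$ on vertices over $\infty$. The edge degrees
add up to $d$, and
\begin{equation}\label{genus}
2g-2=\sum_v\,(2g_v-2+e_v)\,,
\end{equation}
where $e_v$ is the number of edges at $v$.

A graph contributes $1/|\Aut\Gamma|$ times a product of local factors. An edge of
degree $\delta$ gives
\[
\frac1\delta\left(\frac{\delta^\delta}{\delta!}\right)^2t^{-\delta}(-t)^{-\delta}.
\]
A vertex over $0$ of genus $\gamma$, with edges of degrees $d_1,\dots,d_e$ and
markings $z_1,\dots,z_r$, gives
\begin{multline}\label{vertex}
t^{e-1}\int_{\M_{\gamma,e+r}}
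\frac{t^\gamma-\lambda_1t^{\gamma-1}+\dots+(-1)^\gamma\lambda_\gamma}
{\prod_{i=1}^e(t/d_i-\psi_i)}\,\prod_{j=1}^r\frac{tz_j}{1-z_j\psi_{e+j}}\\
=t^{-(2\gamma-2+e+r)}\,\bH^\circ_\gamma(d_1,\dots,d_e,tz_1,\dots,tz_r)\,.
\end{multline}
The equality holds because $\dim\M_{\gamma,e+r}=3\gamma-3+e+r$. The unstable
vertices of genus $0$, with $(e,r)=(1,0)$, $(2,0)$, $(1,1)$, give
\[
\frac t{d_1}\,,\qquad\frac{t}{t/d_1+t/d_2}\,,\qquad\frac{tz_1}{1+tz_1/d_1}\,,
\]
in agreement with the right side of \eqref{vertex}. Over $\infty$, replace
$(t,z)$ by $(-t,w)$.

\subsubsection{}

For a partition $\mu$ with $\ell(\mu)$ parts, let
$\zz(\mu)=|\Aut\mu|\prod\mu_i$ and
\begin{equation}\label{defJ}
\bJ(z,\mu,t)=t^{-n-|\mu|}\Big(\frac ut\Big)^{\ell(\mu)}
\prod\frac{\mu_i^{\mu_i}}{\mu_i!}\ \bH\Big(tz_1,\dots,tz_n,\mu,\frac ut\Big)\,.
\end{equation}

\begin{Proposition}\label{loc}
We have
\[
\bG(z,w)=\sum_\mu\frac{q^{|\mu|}}{\zz(\mu)}\,\bJ(z,\mu,t)\,\bJ(w,\mu,-t)\,.
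\]
\end{Proposition}

\begin{proof}
The unstable terms \eqref{G00} are the values of the right side of \eqref{vertex}
on isolated vertices of genus $0$ with one or two markings. If we admit such
vertices, $\bG$ is the sum over all graphs, connected or not. An isolated
unmarked vertex has $\gamma\ge2$ and contributes zero, since $3\gamma-3>\gamma$.
We discard the graphs which contain one.

Fix the partition $\mu$ formed by the edge degrees. At the cost of a factor
$1/|\Aut\mu|$, number the edges so that the $i$th has degree $\mu_i$. A numbered
graph has no automorphisms. It consists of a set partition of the edges together
with the $z_i$, a set partition of the edges together with the $w_j$, and a genus
for each block. Distribute $u^{2g-2}$ among the vertices by \eqref{genus}. A
vertex over $0$ then has weight $t^{-r}(u/t)^{2\gamma-2+e}\,\bH^\circ_\gamma$, so
the sum over the data at $0$ is
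\[
t^{-n}(u/t)^{\ell(\mu)}\,\bH(tz,\mu,u/t)\,.
\]
Multiplying by the corresponding sum at $\infty$ and by the edge factors gives
the term indexed by $\mu$.
\end{proof}

\section{Hodge integrals as matrix elements}\label{secHodge}

\setcounter{subsection}{-1}
\subsection{The infinite wedge space}\label{wedge}

\subsubsection{}

We use the notation of \cite{OP}; see \cite{MJD,O2} for the formalism. Let $V$
have basis $\ul k$, $k\in\Z+\frac12$. The space $\Lambda^{\frac\infty2}V$ has an
orthonormal basis
\[
v_S=\ul{s_1}\wedge\ul{s_2}\wedge\cdots,\qquad S=\{s_1>s_2>\cdots\},
\]
where $S$ differs in finitely many elements from the set of negative
half-integers. That set itself gives the vacuum $\vac$. We write $v^*$ for the
covector $(\,\cdot\,,v)$, and $\lang X\rang=\vac^*\,X\,\vac$.

Let $\psi_k$ be exterior multiplication by $\ul k$, with adjoint $\psi_k^*$. Set
$E_{ij}=\psi_i\psi_j^*-\lang\psi_i\psi_j^*\rang$. To a matrix $X$ on $V$ with
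$X_{ij}=0$ for $j-i\gg0$, associate the operator
\[
\widehat X=\sum X_{ij}E_{ij}\,.
\]
This is a projective representation: $[\widehat X,\widehat{X'}]-\widehat{[X,X']}$
is a scalar.

The operators $C=\sum E_{kk}$ and $H=\sum kE_{kk}$ are the charge and the energy.
For fixed charge, only finitely many $v_S$ have energy below a given bound. A
vector or covector is \emph{finite} if it involves finitely many basis elements.

\subsubsection{}

Let $\cs(b)=e^{b/2}-e^{-b/2}$ and $\cS(b)=\cs(b)/b$. Define
\[
\cE_j(b)=\sum_ke^{b(k-j/2)}E_{k-j,k}+\frac{\delta_{j,0}}{\cs(b)}\,,\qquad
\F_2=\sum_k\frac{k^2}2E_{kk}\,,
\]
and $\al_j=\cE_j(0)$ for $j\ne0$. The operator $\cE_j(b)$ preserves the charge
and lowers the energy by $j$. We have $\al_j^*=\al_{-j}$ and
$[\al_i,\al_j]=i\,\delta_{i+j,0}$. The vectors
\[
\chi_\mu=\prod\al_{-\mu_i}\,\vac\,,\qquad|\mu|=d\,,
\]
are an orthogonal basis of the subspace of charge $0$ and energy $d$, and
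$(\chi_\mu,\chi_\mu)=\zz(\mu)$.

We will need one more commutator:
\begin{equation}\label{a1E}
[\al_1,\cE_j(b)]=\cs(b)\,\cE_{j+1}(b)\,.
\end{equation}
For the underlying matrices on $V$ it is immediate. The two sides therefore
differ by a scalar, and both have vacuum expectation $\delta_{j,-1}$.

\subsection{The ELSV formula}

Consider covers of $\proj^1$ with profile $\mu$ over $\infty$ and $b$ further
fixed simple branch points, each cover weighted by the inverse order of its
automorphism group. By the theorem of Ekedahl, Lando, Shapiro, and Vainshtein
\cite{ELSV}, the number of connected covers of genus $g$ is
\[
\frac{b!}{\zz(\mu)}\prod\frac{\mu_i^{\mu_i}}{\mu_i!}\ \bH_g^\circ(\mu)\,,
\qquad b=2g-2+|\mu|+\ell(\mu)\,.
\]
The two unstable cases are instances of Hurwitz's genus $0$ formula. By the
Frobenius character formula, in the form used in \cite{O1}, the number of
possibly disconnected covers is $\vac^*\,e^{\al_1}\F_2^b\,\chi_\mu/\zz(\mu)$.

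Once the preimages of $\infty$ are numbered, a cover amounts to a set partition
of the parts of $\mu$, a distribution of the $b$ branch points among the blocks,
and a connected cover for each block. Summing with weight $u^b/b!$, we obtain
\begin{equation}\label{base}
\bH(\mu,u)=\vac^*\,\phi_\mu\,,\qquad\text{where}\quad
\phi_\mu=\prod\frac{\mu_i!}{u\,(u\mu_i)^{\mu_i}}\cdot e^{\al_1}e^{u\F_2}\chi_\mu\,.
\end{equation}
The vector $\phi_\mu$ has coefficients in $\Q((u))$. It involves only energies at
most $|\mu|$, so it is finite. Note that $\phi_\emptyset=\vac$.

\subsection{Three properties of the operators $\A$}

Following \cite{OP}, define
\begin{equation}\label{defA}
\A(a,b)=\cS(b)^a\sum_{j\in\Z}\frac{\cs(b)^j}{(1+a)_j}\,\cE_j(b)\,,
\end{equation}
where $(1+a)_j=(a+1)\cdots(a+j)$ for $j\ge0$, and
$1/(1+a)_j=a(a-1)\cdots(a+j+1)$ for $j<0$. Write
\[
\A(z,uz)=\sum_{k\in\Z}\A_kz^k
\]
for the expansion at $z=0$. The entries of $\A_k$ lie in $\Q[u^{\pm1}]$. Let
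$R\subset\Q(z)$ be the ring of rational functions with no pole at a positive
integer.

\begin{Lemma}\label{three}\
\begin{enumerate}
\item[\textup{(a)}] If $\xi$ is a finite covector, then $\xi\A_k$ is finite for
all $k$, and is zero for $k\ll0$.
\item[\textup{(b)}] Every matrix element of $\A(z,uz)$ lies in $R((u))$.
\item[\textup{(c)}] For every positive integer $p$,
\[
\A(p,up)=\frac{p!}{(up)^p}\,e^{\al_1}e^{u\F_2}\,\al_{-p}\,e^{-u\F_2}e^{-\al_1}\,.
\]
In particular, $u^{-1}\A(p,up)\,\phi_\mu=\phi_{p\cup\mu}$, where $p\cup\mu$ is
$\mu$ with a part $p$ added.
\end{enumerate}
\end{Lemma}

\begin{proof}
The covector $\xi\,\cE_j(uz)$ is finite for each $j$, and vanishes for $j\ll0$
because the energy is bounded below. For $j>0$, the $j$th term of $\A(z,uz)$ is
divisible by $z^j$. So only finitely many $j$ contribute to $\xi\A_k$, and (a)
follows.

A given matrix element receives a contribution from only one $j$. It is the
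product of $(uz)^{j-1}/(1+z)_j$ and a series in $\Q[z][[u]]$, which proves (b).

The operator $\al_{-p}$ replaces a factor $\ul k$ by $\ul{k+p}$, and this changes
the eigenvalue of $\F_2$ by $p(k+p/2)$. Hence
$e^{u\F_2}\al_{-p}\,e^{-u\F_2}=\cE_{-p}(up)$. By \eqref{a1E},
\[
e^{\al_1}\cE_{-p}(b)\,e^{-\al_1}=\sum_{j\ge-p}\frac{\cs(b)^{j+p}}{(j+p)!}\,\cE_j(b)
=\frac{b^p}{p!}\,\A(p,b)\,,
\]
since $1/(1+p)_j$ equals $p!/(p+j)!$ for $j\ge-p$ and vanishes for $j<-p$. Taking
$b=up$ gives (c).
\end{proof}

\subsection{The induction}\label{induction}

By Lemma \ref{three}(a), a product of operators $\A_k$ can be applied to $\vac^*$
one factor at a time, using finite sums only. Products of the series
$\A(z_i,uz_i)$ are always understood in this way, coefficient by coefficient.

\begin{Theorem}\label{hodge}
For every $n\ge0$ and every partition $\mu$,
\begin{equation}\label{HA}
\bH(z_1,\dots,z_n,\mu,u)=u^{-n}\,\vac^*\,\A(z_1,uz_1)\cdots\A(z_n,uz_n)\,\phi_\mu\,,
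\end{equation}
where the left side is expanded as in Section \ref{expand}.
\end{Theorem}

\begin{proof}
For $n=0$ this is \eqref{base}. Let $n\ge1$, and assume \eqref{HA} for $n-1$
variables and all partitions. Fix $k_1,\dots,k_{n-1}\in\Z$. The covector
\[
\xi=u^{1-n}\,\vac^*\,\A_{k_1}\cdots\A_{k_{n-1}}
\]
is finite by Lemma \ref{three}(a). Write $z=z_n$. The coefficients of
$z_1^{k_1}\cdots z_{n-1}^{k_{n-1}}$ on the two sides of \eqref{HA} are the
expansions at $z=0$ of
\begin{align*}
f(z)&=\big[z_1^{k_1}\cdots z_{n-1}^{k_{n-1}}\big]\,\bH(z_1,\dots,z_{n-1},z,\mu,u)\,,\\
g(z)&=u^{-1}\,\xi\,\A(z,uz)\,\phi_\mu\,.
\end{align*}

By Section \ref{expand}, $f$ lies in $R((u))$: its only possible poles are at
$z=0$ and $z=-\mu_i$. Since $\xi$ and $\phi_\mu$ are both finite, $g$ is a finite
$\Q((u))$-linear combination of matrix elements of $\A(z,uz)$. So $g$ lies in
$R((u))$ by Lemma \ref{three}(b).

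For every positive integer $p$, Lemma \ref{three}(c) and the induction hypothesis
for the partition $p\cup\mu$ give
\[
g(p)=\xi\,\phi_{p\cup\mu}=f(p)\,.
\]
The coefficient of each power of $u$ in $f-g$ is thus a rational function of one
variable with infinitely many zeros. Hence $f=g$.
\end{proof}

The case $\mu=\emptyset$ is formula \eqref{introH}.

\section{Gromov--Witten invariants as matrix elements}\label{secGW}

\subsection{The $n+m$-point function}

Let $Q=q/u^2$, and define
\[
\bA(z)=\frac1u\,\A(tz,uz)=\sum_{k\in\Z}\bA_kz^{k+1},\qquad
\bA^\star(w)=\frac1u\,\A(-tw,uw)^*=\sum_{k\in\Z}\bA^\star_kw^{k+1}.
\]
In general, a superscript $\star$ on an operator will mean the adjoint followed
by $t\mapsto-t$.

\begin{Theorem}\label{npoint}
We have
\begin{equation}\label{GA}
\bG(z,w)=\lang\bA(z_1)\cdots\bA(z_n)\,e^{\al_1}Q^He^{\al_{-1}}\,
\bA^\star(w_m)\cdots\bA^\star(w_1)\rang.
\end{equation}
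\end{Theorem}

\begin{proof}
Replace $(z_i,u)$ by $(tz_i,u/t)$ in Theorem \ref{hodge} and substitute the
result in \eqref{defJ}. The factorials and the powers of $t$ cancel, leaving
\[
\bJ(z,\mu,t)=u^{-|\mu|}\,\vac^*\,\bA(z_1)\cdots\bA(z_n)\,
e^{\al_1}e^{\frac ut\F_2}\,\chi_\mu\,.
\]
Changing the sign of $t$ and taking adjoints gives
\[
\bJ(w,\mu,-t)=u^{-|\mu|}\,\chi_\mu^*\,e^{-\frac ut\F_2}e^{\al_{-1}}\,
\bA^\star(w_m)\cdots\bA^\star(w_1)\,\vac\,.
\]
In charge $0$, we have $\sum_\mu Q^{|\mu|}\chi_\mu\chi_\mu^*/\zz(\mu)=Q^H$. This
operator commutes with $\F_2$, so the factors $e^{\pm\frac ut\F_2}$ cancel and
Proposition \ref{loc} becomes \eqref{GA}.
\end{proof}

\subsection{The partition function}

Comparing \eqref{GA} with \eqref{taylor}, we find
\begin{equation}\label{coef}
\prod\frac{\partial}{\partial x_{k_i}}\prod\frac{\partial}{\partial x^\star_{l_j}}
\ \tau\,\Big|_{x=x^\star=0}=
\lang\bA_{k_1}\cdots\bA_{k_n}\,e^{\al_1}Q^He^{\al_{-1}}\,
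\bA^\star_{l_m}\cdots\bA^\star_{l_1}\rang
\end{equation}
for all sequences $k_i,l_j\ge0$, in any order. Multiply by
$\prod x_{k_i}\prod x^\star_{l_j}/(n!\,m!)$ and sum over all sequences. Taylor's
formula gives \eqref{main}:

\begin{Theorem}\label{opformula}
We have $\tau=\lang\bM\rang$, where
\[
\bM=e^{\sum_{k\ge0}x_k\bA_k}\,e^{\al_1}Q^He^{\al_{-1}}\,
e^{\sum_{k\ge0}x_k^\star\bA_k^\star}\,.
\]
\end{Theorem}

At each order in $x$, $x^\star$, and $Q^{1/2}$, every matrix element of $\bM$ is
a finite sum, by Lemma \ref{three}(a). Half-integer powers of $Q$ occur only in
odd charge.

\section{The Toda equations}\label{secT}

\subsection{The bilinear identity}\label{secBil}

\subsubsection{}\label{bilin}

Let $\Omega=\sum_k\psi_k\otimes\psi_k^*$. Both $\Omega$ and $\Omega^*$ preserve
finite vectors, so the \emph{bilinear identity}
\begin{equation}\label{bil}
[M\otimes M,\Omega]=0
\end{equation}
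makes sense entry by entry for any matrix $M$. The relations
\[
[\widehat X,\psi_j]=\sum_iX_{ij}\psi_i\,,\qquad
[\widehat X,\psi_i^*]=-\sum_jX_{ij}\psi_j^*
\]
show that $\widehat X\otimes1+1\otimes\widehat X$ commutes with $\Omega$. So
exponentials of operators $\widehat X$ satisfy \eqref{bil}. The identity is
preserved by scalar multiples and by products. It is also preserved by adjoints,
since $\Omega^*$ is $\Omega$ with its two factors exchanged. Each $\bA_k$ is an
operator $\widehat X$ plus a scalar. Therefore $\bM$ satisfies \eqref{bil}.

\subsubsection{}

Let $T$ be the translation $v_S\mapsto v_{S+1}$, and let $v_c=T^c\vac$ be the
vector of least energy in charge $c$. With $v_\square=\al_{-1}\vac$, we have
\[
\Omega\,(\vac\otimes v_\square)=v_1\otimes v_{-1}\,,\qquad
\Omega^*(v_1\otimes v_{-1})=\vac\otimes v_\square-v_\square\otimes\vac\,.
\]
The entry of \eqref{bil} between $\vac\otimes v_\square$ and $v_1\otimes v_{-1}$
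thus reads
\begin{equation}\label{plucker}
\lang M\rang\lang\al_1M\al_{-1}\rang-\lang\al_1M\rang\lang M\al_{-1}\rang
=\lang T^{-1}MT\rang\lang TMT^{-1}\rang.
\end{equation}

More generally, let $\Gamma_\pm(s)=\exp\sum_{j>0}s_j\al_{\pm j}/j$. If $M$
preserves the charge and satisfies \eqref{bil}, then the series
\begin{equation}\label{tauM}
\lang T^{-c}\,\Gamma_+(s)\,M\,\Gamma_-(s^\star)\,T^c\rang,\qquad c\in\Z\,,
\end{equation}
are $\tau$-functions of the 2--Toda hierarchy of Ueno and Takasaki \cite{UT}; see
the appendix of \cite{O2}.

\subsection{The string equation}

Each insertion of $\tau_0(1)$ raises the virtual dimension by one. The
coefficients of $e^{\sigma\partial}F$ are therefore polynomial in $\sigma$. The
same holds for $e^{\sigma\partial}\tau=\exp(e^{\sigma\partial}F)$, and we may set
$\sigma=cu$.

\begin{Proposition}\label{string}
For $c\in\Z$, we have
$\lang T^{-c}\,\bM\,T^c\rang=Q^{c^2/2}\,e^{cu\partial}\tau$.
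\end{Proposition}

\begin{proof}
First, $T^{-1}\cE_j(b)\,T=e^b\,\cE_j(b)$. For $j\neq0$ this is a shift of the
summation index. For $j=0$ it holds because the eigenvalue of $\cE_0(b)$ on $v_S$
is $\sum_{s\in S}e^{bs}$, with the tail summed as a geometric series. In
particular, $T$ commutes with $\al_{\pm1}$. From
$\cE_0(b)=b^{-1}+C+b\,(H-\frac1{24})+\cdots$ we get $T^{-c}HT^c=H+c^2/2$ in
charge $0$. Conjugating the operator in \eqref{GA} by $T^c$ therefore changes its
expectation to
\[
Q^{c^2/2}\,e^{cu\Sigma}\,\bG(z,w)\,,\qquad\Sigma=\sum z_i+\sum w_j\,.
\]

It remains to show that the positive monomials of $e^{\sigma\Sigma}\bG$ give the
Taylor coefficients of $e^{\sigma\partial}\tau$, as in \eqref{taylor}. The factor
$e^{\sigma\Sigma}$ distributes over the blocks in \eqref{defG}. So it suffices to
check that, for all $r\ge0$ and $k_i,l_j\ge0$,
\begin{equation}\label{str}
\Big[\prod z_i^{k_i+1}\prod w_j^{l_j+1}\Big]\,\Sigma^r\,\bG^\circ_{g,d}(z,w)=
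\lang\tau_0(1)^r\prod\tau_{k_i}(\bz)\prod\tau_{l_j}(\bi)\rang^\circ_{g,d}.
\end{equation}
If $d>0$ or $2g-2+n+m>0$, this is the usual string equation applied $r$ times.

Now let $d=0$ and $2g-2+n+m\le0$. For $n=m=0$, both sides vanish, the right side
by dimension. For $n=m=1$, both sides vanish, the right side because
$\bz\cdot\bi=0$. By symmetry we are left with $g=m=0$ and $n=1,2$. Here
\[
\Sigma^r\,\bG^\circ_{0,0}=t^{n-1}\,\textstyle\prod z_i\,\big(\sum z_i\big)^{n+r-3}.
\]
If $n+r\ge3$, this is the required integral over $\M_{0,n+r}\times\proj^1$. If
$n+r<3$, it has no positive monomials, and the right side of \eqref{str} is zero.
\end{proof}

\subsection{The lowest equation}\label{secToda}

\begin{Theorem}
The potential $F$ satisfies the 2--Toda equation \eqref{toda}.
\end{Theorem}

\begin{proof}
Only the terms $j=0,1$ of \eqref{defA} contribute to $\vac^*\bA_0$, and they give
\[
\vac^*\,\bA_0=\vac^*\,(\al_1-\tfrac1{24})\,,\qquad
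\bA_0^\star\,\vac=(\al_{-1}-\tfrac1{24})\,\vac\,.
\]
Since \eqref{coef} holds in any order, differentiating $\tau$ in $x_0$ inserts
$\bA_0$ to the left of $\bM$, and differentiating in $x_0^\star$ inserts
$\bA_0^\star$ to its right. The constants $\frac1{24}$ cancel in the combination
\[
\tau\,\tau_{x_0x_0^\star}-\tau_{x_0}\tau_{x_0^\star}
=\lang\bM\rang\lang\al_1\bM\al_{-1}\rang-\lang\al_1\bM\rang\lang\bM\al_{-1}\rang.
\]
By \eqref{plucker} and Proposition \ref{string}, the right side is
$Q\,(e^{u\partial}\tau)(e^{-u\partial}\tau)$. Divide by $\tau^2$.
\end{proof}

\subsection{The full hierarchy}\label{secHier}

\subsubsection{}

To bring $\bM$ to the form \eqref{tauM}, we must conjugate all the $\bA_k$,
$k\ge0$, to linear combinations of the $\al_j$. As in \cite{OP}, the coefficients
will be read off at $u=0$. In \cite{OP} this step is justified by hypergeometric
identities and contour integrals. We justify it by two derivations.

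The first derivation combines two identities of \cite{OP}, and corresponds to the
intertwining relation of Takasaki \cite{T}, who also tests the dressing at
integer arguments. For the second, the idea of differentiating in $u$ comes from
\cite{OOP}. We will not need their explicit equation for the dressing operator.

\subsubsection{}

Define matrices $h$ and $Y$ on $V$ by $h\,\ul k=k\,\ul k$ and
$Y\ul k=u\,\ul{k-1}$. Then $Yh=(h+1)Y$, and $\widehat{Y^j}=u^j\al_j$ for $j\ne0$.
Up to a scalar, $\A_k$ equals $\widehat{a_k}$, where
\begin{equation}\label{defa}
a(z)=\sum_{k\in\Z}a_kz^k=\cS(uz)^z\,e^{uzh}\sum_{j\in\Z}\frac1{(1+z)_j}
\left(\frac{e^{uz}-1}u\right)^jY^j.
\end{equation}
The $a_k$ belong to the ring $\cD$ of series
\[
\sum_{j\le N}f_j(h,u)\,Y^j\,,\qquad f_j\in\Q[h,u]\,,\quad N\in\Z\,.
\]
We regard $Y$ as an independent symbol. Then $\partial_h$ and $\partial_u$,
acting on the $f_j$, are derivations of $\cD$, and setting $u=0$ is a ring
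homomorphism.

Let $L=a_1$. Its leading term is $Y$, so $L$ is invertible and series
$\sum_{j\le N}c_jL^j$ make sense in $\cD$. From \eqref{defa},
\begin{equation}\label{u0}
a(z)\big|_{u=0}=\sum_{j\in\Z}\frac{z^j}{(1+z)_j}\,Y^j\,,\qquad L\big|_{u=0}=Y\,.
\end{equation}
The second equality holds because the terms with $j\le0$ contain no positive
powers of $z$.

\begin{Lemma}\label{der}
Every $a_k$ is annihilated by the derivations
\[
D_1=\partial_h-\ad(Y+uh)\,,\qquad
D_2=2u^2\partial_u-\ad\big((Y+uh)^2-2Y\big)\,.
\]
\end{Lemma}

\begin{proof}
The coefficient of each monomial $u^ih^lY^j$ in $a(z)$ lies in $R$. The same is
true of $D_1a(z)$ and $D_2a(z)$, since the commutators are taken with
polynomials. It therefore suffices to prove that these vanish at each positive
integer $z=p$.

There we may compute in the ring of Laurent series in \emph{ascending} powers of
$Y$ over $\Q[h]((u))$. The calculation of Lemma \ref{three}(c), done with
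matrices on $V$, gives
\[
a(p)=\frac{p!}{p^p}\,U\,Y^{-p}\,U^{-1},\qquad U=e^{Y/u}e^{uh^2/2}.
\]
So $D\,a(p)=[(DU)U^{-1},a(p)]$ for $D=\partial_h$ and $D=\partial_u$. Using
$e^{Y/u}h\,e^{-Y/u}=h+Y/u$, we find
\[
(\partial_hU)\,U^{-1}=Y+uh\,,\qquad
(\partial_uU)\,U^{-1}=\frac{(Y+uh)^2-2Y}{2u^2}\,.\qedhere
\]
\end{proof}

\begin{Proposition}\label{powers}
Coefficient by coefficient in $z$, we have
\[
a(z)=\sum_{j\in\Z}\frac{z^j}{(1+z)_j}\,L^j\,.
\]
\end{Proposition}

\begin{proof}
Suppose $P\in\cD$ has leading term $f(h,u)Y^N$ and $D_1P=0$. The coefficient of
$Y^{N+1}$ in $D_1P$ is $f(h,u)-f(h+1,u)$, so $f\in\Q[u]$. Since $D_1L=0$, the
element $P-fL^N$ is again annihilated by $D_1$, and it has lower order. Repeating
the argument, we write $P$ as a series in $L$ over $\Q[u]$.

In particular, $a_k=\sum_jc_{k,j}(u)L^j$. Since $D_2$ annihilates both $a_k$ and
$L$, we get $\sum_jc'_{k,j}(u)L^j=0$. The $c_{k,j}$ are therefore constants, and
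their values are given by \eqref{u0}.
\end{proof}

\subsubsection{}

Define new times by
\begin{equation}\label{times}
s_j=j\sum_{k\ge j-1}x_k\,\big[z^{k+1}\big]\,\frac{u^{j-1}z^j}{(1+tz)\cdots(j+tz)}\,,
\qquad j\ge1\,,
\end{equation}
and define $s_j^\star$ by the same formula with $(x,t)$ replaced by
$(x^\star,-t)$. This change of variables, conjectured by Getzler \cite{G}, is
triangular with nonzero diagonal entries.

\begin{Theorem}
In the times $s,s^\star$, the series $Q^{c^2/2}e^{cu\partial}\tau$, $c\in\Z$, are
$\tau$-functions of the 2--Toda hierarchy.
\end{Theorem}

\begin{proof}
There is an element $W=1+\sum_{j>0}W_j(h,u)Y^{-j}$ of $\cD$ with $LW=WY$. Indeed,
the coefficient of $Y^{1-j}$ in this equation expresses $W_j(h+1,u)-W_j(h,u)$
through $W_1,\dots,W_{j-1}$, and every polynomial in $h$ is such a difference. By
Proposition \ref{powers},
\[
W^{-1}a(z)\,W=\sum_{j\in\Z}\frac{z^j}{(1+z)_j}\,Y^j\,.
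\]

The operator $\widehat{\log W}$ strictly raises the energy, so it acts locally
nilpotently on finite covectors and annihilates each $v_c^*$. Let $\bW$ be its
exponential, with $u$ replaced by $u/t$. Since $X\mapsto\widehat X$ is a
projective representation, we obtain
\[
\bW^{-1}\bA_k\,\bW=\kappa_k+\sum_{j=1}^{k+1}\al_j\,
\big[z^{k+1}\big]\,\frac{u^{j-1}z^j}{(1+tz)_j}\,,\qquad k\ge0\,,
\]
for some scalars $\kappa_k$. Multiplying $\bW$ on the right by $\Gamma_-(\beta)$
replaces each $\al_j$ here by $\al_j+\beta_j$. The coefficient of $\al_{k+1}$ is
$u^k/(k+1)!\ne0$, so we can choose $\beta_1,\beta_2,\dots$ in turn to make all
the $\kappa_k$ vanish. With this choice of $\bW$,
\[
e^{\sum x_k\bA_k}=\bW\,\Gamma_+(s)\,\bW^{-1},\qquad v_c^*\,\bW=v_c^*\,.
\]
Applying $\star$ gives the corresponding identities for the $\bA_k^\star$. Hence
\[
\lang T^{-c}\,\bM\,T^c\rang=\lang T^{-c}\,\Gamma_+(s)\,M\,\Gamma_-(s^\star)\,T^c\rang,
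\quad M=\bW^{-1}e^{\al_1}Q^He^{\al_{-1}}(\bW^\star)^{-1}.
\]
The entries of $M$ are well defined, because $\bW^{-1}$ preserves finite
covectors and $(\bW^\star)^{-1}$ preserves finite vectors. By Section
\ref{bilin}, $M$ satisfies \eqref{bil}. The Theorem now follows from Proposition
\ref{string} and \eqref{tauM}.
\end{proof}

\section{The commutation relations}\label{secComm}

Finally, we recover Theorem 1 of \cite{OP}, on which the original proof of
\eqref{introH} depends.

\begin{Corollary}
For all $k,l\in\Z$, we have $[\A_k,\A_l]=(-1)^l\,\delta_{k+l,1}$.
\end{Corollary}

\begin{proof}
The matrices $a_k$ commute by Proposition \ref{powers}. So $[\A_k,\A_l]$ is a
scalar, equal to its vacuum expectation. By Theorem \ref{hodge}, it is the
coefficient of $z^kw^l$ in the difference of the expansions of $u^2\,\bH(z,w,u)$
for $|z|<|w|$ and for $|w|<|z|$. The only term on which these differ is
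$zw/(z+w)$, and there the difference is $\sum_{l\in\Z}(-1)^lz^{1-l}w^l$.
\end{proof}

\end{document}
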